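# Anomalous Hall effect in ferromagnetic metals with strong impurities: the complete density-independent term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Hall conductivity of a two-dimensional band ferromagnet with identical point impurities is calculated through zeroth order in the impurity density. The result is exact in the strength of the impurity potential and of first order in the spin-orbit coupling. All crossed diagrams of this order are summed with the help of a momentum-balance identity. The side-jump term is found to be cancelled by coherent scattering from impurity pairs. What remains is the skew-scattering Hall angle times an explicit function of the phase shift and the dephasing time. The longitudinal conductivity is obtained to the same order. It contains a logarithm of the impurity density that is absent from the Hall conductivity, so that the Hall angle is nonanalytic in the density.

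## 1. Introduction

In a ferromagnetic metal, spin-orbit coupling produces a Hall current without an applied magnetic field [1]. When the coupling resides in the impurities, the Hall conductivity is usually organized in powers of their density $n$. The term of order $1/n$ is Smit's skew scattering [2]. The term of order $n^0$ has traditionally been attributed to Berger's side jump [3,4].

Wölfle and Muttalib calculated both mechanisms for short-range impurities of arbitrary strength by summing ladders of single-impurity scattering amplitudes [5,6]. They found that the side-jump term dies out as the potential becomes strong.

Ladders do not exhaust the order $n^0$. Ado, Dmitriev, Ostrovsky and Titov showed that two crossed impurity lines, the X and $\Psi$ diagrams, contribute at this order. They obtained the complete result for weak Gaussian disorder [7,8]. These diagrams have since been studied near a parabolic band edge [9] and in other formulations and models [10]. For strong impurities, Milletarì and Ferreira added the X and $\Psi$ diagrams with full $T$-matrices to the noncrossing series for graphene [11]. As they point out, this is a subclass of the crossed diagrams. Other recent work uses the self-consistent $T$-matrix approximation [12].

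The difficulty with strong impurities is that the Hall angle stays finite as $n\to0$. Every correction of relative order $1/k_Fl$ therefore contributes to the $n^0$ term. This includes arbitrarily many scatterings between two neighbouring impurities, classical returns to an impurity, and weak localization on loops of any length. The diffusive weak-localization logarithm in the anomalous Hall conductivity is known [6,13,14]. So are the ballistic loops [15] and the nonanalytic density expansion [16,17] of the longitudinal conductivity. To our knowledge, the complete $n^0$ term of the anomalous Hall conductivity has not been obtained for strong impurities.

In this paper we calculate it for the model of Ref. [5], to first order in the spin-orbit coupling. We first derive an identity that expresses the Hall conductivity through fluctuations of Green's functions at a single impurity. Only two families of diagrams then remain, and both can be summed. The result is Eq. (29). The derivation is a diagrammatic asymptotic expansion of the kind usual in transport theory; we do not prove bounds on its remainder.

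## 2. The model

The magnetization is perpendicular to the layer and the motion is planar. Spin is then conserved, and the two subbands conduct in parallel. We treat one subband and set $\hbar=2m=1$.

For an impurity at the origin, let $|0\rangle$ be the position eigenstate and let $|a\rangle=p_a|0\rangle$, with $a=x,y$. The Hamiltonian is

$$
H=h(p)+\sum_j(V_j+V'_j),\qquad V=V_0|0\rangle\langle0|,\qquad V'=-i\gamma\,\epsilon_{ab}|a\rangle\langle b| . \tag{1}
$$

Here $V_j$ and $V_j'$ are translated to independent random positions, and repeated indices are summed. The matrix element of one impurity is $V_0-i\gamma(\mathbf k'\times\mathbf k)_z$. This is the model of Ref. [5], with $\gamma k_F^2=\pm gV_0$ for the two spin directions and $g$ the dimensionless spin-orbit coupling.

At order $n^0$ the real parts of the Green's functions must be kept, so a cutoff is needed. We put it in the dispersion, $h(p)=p^2+p^6/\Lambda^4$, and drop terms that vanish for $k_F/\Lambda\to0$. The impurities then stay local, and the commutators used below are exact.

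The free retarded Green's function at the chemical potential $E$ is

$$
G_0(R)=-\frac i4H_0^{(1)}(\sqrt E R),\qquad G_0(0)=\frac1{4\pi}\ln\frac E{\Lambda^2}-\frac i4 . \tag{2}
$$

The $T$-matrix of $V$ defines a phase shift $\delta$, which may take any value:

$$
t=\frac1{1/V_0-G_0(0)}=4is,\qquad s=ie^{i\delta}\sin\delta,\qquad \frac{d\cot\delta}{dE}=\frac1{\pi E}. \tag{3}
$$

The self-energy is $nt$ in lowest order. It fixes the Fermi momentum $k\equiv k_F$ and the relaxation time:

$$
k^2=E+4n\sin\delta\cos\delta,\qquad \frac1\tau=8n\sin^2\delta,\qquad l=2k\tau . \tag{4}
$$

We express all results through $k$, with $\delta$ taken at the energy $k^2$. The Drude conductivity and the skew-scattering Hall angle are

$$
\sigma_0=\frac{e^2kl}{4\pi},\qquad \theta=\frac{\gamma k^2}4 .
$$

Dephasing is modelled by writing $G^{R,A}=(E-H\pm i/2\tau_\varphi)^{-1}$. We expand in $1/kl$ at fixed $\delta$ and $\tau/\tau_\varphi$, and evaluate each coefficient for $\tau/\tau_\varphi\ll1$. In particular, Drude factors $1+\tau/\tau_\varphi$ are set to one.

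At second order in $\theta$, skew scattering gives the Cooperon a gap [6] of order $\theta^2/(\tau\sin^2\delta)$. Working to first order presumes that this gap is small compared with $1/\tau_\varphi$.

## 3. Kubo formula and exact identities

### 3.1. Kubo formula

In the Kubo–Středa formula [18] the Fermi-sea term vanishes for the clean band. It contains no products $G^RG^A$, and is therefore of order $n$. We are left with

$$
\sigma_{xy}=\frac{e^2}{4\pi}\Pi,\qquad \Pi=\epsilon_{cd}\,{\rm Tr}\big[(v_c+v_c')G^R(v_d+v_d')G^A\big], \tag{5}
$$

where Tr is taken per unit area and includes the disorder average.

The band velocity is $v_c=\partial h/\partial p_c$. The anomalous velocity of one impurity follows from $r_c|0\rangle=0$ and $r_c|a\rangle=i\delta_{ca}|0\rangle$:

$$
v_c'=i[V',r_c]=-\frac\gamma{V_0}\epsilon_{ca}F_a,\qquad F_a=i[V,p_a]=iV_0\big(|0\rangle\langle a|-|a\rangle\langle0|\big). \tag{6}
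$$

Thus $v'$ is proportional to the force $F$ exerted by the impurities.

From now on $H$ and $G^{R,A}$ refer to $\gamma=0$. The insertions of $V'$ into $G^R$ and into $G^A$ are complex conjugates of each other. To first order in $\gamma$,

$$
\Pi=2n\gamma\,{\rm Im}\langle W\rangle+\Pi',\qquad W=\epsilon_{ab}\epsilon_{cd}\langle a|G^Rv_cG^Av_dG^R|b\rangle . \tag{7}
$$

In $\langle W\rangle$ one impurity is fixed at the origin and the others are averaged over. The term $\Pi'$ collects the contributions containing $v'$.

### 3.2. Momentum balance

The total force is $F_a=i[H,p_a]$. Using $HG^R=(E+i/2\tau_\varphi)G^R-1$ and its adjoint, we find

$$
{\rm Tr}(F_aG^Rv_cG^A)=-{\rm Tr}(F_aG^Av_cG^R)=-2\pi K\delta_{ac},\qquad K={\rm Tr}[p_xv_x\,\delta(E-H)] . \tag{8}
$$

Only a term of relative order $\tau/\tau_\varphi$ has been omitted. Equations (6) and (8) give

$$
\Pi'=8\pi\gamma K/V_0 \tag{9}
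$$

to all orders in $n$ and $V_0$. The use of force balance to fix the anomalous-velocity contribution is familiar from Refs. [4,19].

### 3.3. Separation of one impurity

As is customary in multiple-scattering theory [20], let $\hat G$ be the Green's function with the impurity at the origin removed. Then

$$
G^R=\hat G^R+\hat G^R|0\rangle\,\hat t\,\langle0|\hat G^R,\qquad \hat t=\big[1/V_0-\langle0|\hat G^R|0\rangle\big]^{-1}. \tag{10}
$$

The remaining impurities form a homogeneous medium with the original statistics. We define

$$
\begin{aligned}
&\kappa_a=\langle a|\hat G^R|0\rangle,\qquad X_c=\hat G^Rv_c\hat G^A,\qquad M_{cd}=\hat G^Rv_c\hat G^Av_d\hat G^R,\\
&Z_{ac}=\langle a|X_c|0\rangle+\hat t\,\kappa_a\langle0|X_c|0\rangle,\qquad U=\epsilon_{ab}\epsilon_{cd}\,\kappa_a\langle0|M_{cd}|b\rangle .
\end{aligned} \tag{11}
$$

In the position representation $\hat G$ is symmetric, while $p$ and $v$ are antisymmetric. Hence

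$$
\langle a|G^R=\big(\langle a|+\hat t\kappa_a\langle0|\big)\hat G^R,\qquad G^R|b\rangle=\hat G^R\big(|b\rangle-\hat t\kappa_b|0\rangle\big).
$$

We insert these relations into $W$, together with the adjoint of Eq. (10) for $G^A$. The term containing $\hat t^*$ is $\hat t^*\epsilon_{ab}\epsilon_{cd}Z_{ac}Z_{bd}$. In the rest, the two terms linear in $\kappa$ are equal by transposition, and the term $\kappa_a\kappa_b$ drops out. Therefore

$$
W=\epsilon_{ab}\epsilon_{cd}\langle a|M_{cd}|b\rangle+2\hat t^*\det Z+2\hat t\,U . \tag{12}
$$

The first term averages to zero, because the average of $M_{cd}$ is diagonal in momentum and $\epsilon_{ab}p_ap_b=0$.

The same substitution can be made in Eq. (8). With $V_0G^A|0\rangle=\hat t^*\hat G^A|0\rangle$ it becomes

$$
n\,{\rm Im}\langle\hat t^*Z_{ac}\rangle=\pi K\delta_{ac}. \tag{13}
$$

### 3.4. Hall conductivity in terms of local fluctuations

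We write $Z=z\mathbb 1+\delta Z$ with the real number

$$
z=\frac{\pi K}{n\,{\rm Im}\langle\hat t^*\rangle}. \tag{14}
$$

For a $2\times2$ matrix, $\det Z=-z^2+z\,{\rm tr}Z+\det\delta Z$. The term linear in $Z$ is fixed by Eq. (13). Equations (7), (9) and (12) now give

$$
\Pi=4\pi\gamma K\Big(z+\frac2{V_0}\Big)+4n\gamma\,{\rm Im}\,Q,\qquad Q=\big\langle\hat t^*\det\delta Z+\hat t\,U\big\rangle . \tag{15}
$$

No expansion in $n$ or $V_0$ has been made in this identity. Its first term contains only single-particle averages. Its second term is of second order in the fluctuations of the medium, so it is needed only to leading order.

To that order $z=z_0\equiv k^2\tau/2$, and the first term gives the skew-scattering result $\sigma_{xy}=\theta\sigma_0$ of Ref. [5].

## 4. Strong impurity scattering

### 4.1. Classification of diagrams

We need $Q$ to order $z^2/kl$. We expand $\hat G$ in $T$-matrices of the other impurities, joined by averaged propagators $\bar G$. Every impurity that appears explicitly in a diagram is then visited at least twice.

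Each local quantity in Eq. (11) becomes a sum of closed polygons through the origin. A side of a polygon is $\bar G^R$, $\bar G^A$, or a current vertex with its two adjacent propagators,

$$
\Gamma_c=\bar G^Rv_c\bar G^A\simeq i\tau v_c(\bar G^R-\bar G^A). \tag{16}
$$

Since $\Gamma_c$ is odd in momentum, it vanishes on a side that begins and ends at the same impurity. There are thus no ladder corrections to it. A side containing both current vertices is symmetric in $c,d$ and drops out of $U$.

The averages of $\kappa_a$ and of $\epsilon_{cd}\langle0|M_{cd}|b\rangle$ vanish by symmetry. The average of $\delta Z$ is of order $z/kl$, up to logarithms. Hence only diagrams in which the polygons share an impurity contribute to $Q$.

Consider such a diagram with $\nu$ impurities at distances of order $l$. Each impurity gives a factor $nl^2\sim kl$. Each side gives $(kl)^{-1/2}$ and a phase $e^{\pm ikr}$. The number of sides equals the number of visits, which is at least $2(\nu+1)$ when the origin is included. The diagram is therefore at most of order $z^2/kl$. It reaches this order only if every point is visited exactly twice.

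In addition, the phases must cancel identically. Otherwise at least one integration is restricted by stationary phase, at a further cost of at least $(kl)^{-1/2}$ (compare Ref. [17]). Each retarded side must therefore be paired with an advanced side between the same two points. Every point then has exactly two such links, so the diagram is a single ring through the origin.

Finally, an impurity within a few wavelengths of another point costs a factor $n/k^2\sim1/kl$, however often it is visited. This contributes at the required order only if that point is the origin and the diagram contains nothing else.

Two families remain:

1. One other impurity at any distance, with all repeated scatterings between it and the origin.
2. Rings with $N\ge3$ links.

### 4.2. Single-particle averages

With $\bar G=G_0+ntG_0^2$, integration by parts gives $\int\frac{d^2p}{(2\pi)^2}p_xv_xG_0^2=-G_0(0)$. Since $tG_0(0)=t/V_0-1$, we obtain

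$$
K=\frac E{4\pi}+\frac{n\,{\rm Im}\,t}{\pi V_0}. \tag{17}
$$

For a second impurity at $\mathbf R$ we introduce

$$
x=kR,\qquad h_m=J_m(x)+iY_m(x),\qquad u=sh_0,\qquad u_1=sh_1,\qquad D=1-u^2 .
$$

Then $tG_0(R)=u$ and $\hat t=t/D$.

The average of $\hat t$ involves only retarded lines, so rings do not contribute to it. A single visit to the second impurity shifts $G_0(0)$ by $-nt\,\partial_EG_0(0)$. Adding the repeated visits,

$$
\langle\hat t\rangle=t-\frac{nt^3}{4\pi E}+nt\int d^2R\,\frac{u^4}D . \tag{18}
$$

Let $z_1=E/(4n\,{\rm Im}\langle\hat t^*\rangle)$. Through order $n^0$, Eq. (17) gives

$$
z=z_1-\frac1{V_0},\qquad 4\pi K\Big(z+\frac2{V_0}\Big)=Ez_1 .
$$

The bare potential $V_0$, and with it the cutoff, has cancelled from Eq. (15).

It remains to convert from $E$ to $k$. By Eqs. (3) and (4),

$$
\frac1{\sin^2\delta(E)}=\frac1{\sin^2\delta}-\frac{8n\cos^2\delta}{\pi k^2}.
$$

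Using also ${\rm Re}\,s^3=(1+2\cos2\delta)\sin^4\delta$, we find

$$
z_1=z_0-\frac{\cot\delta}4+z_2,\qquad z_2=\frac{\cos2\delta}{4\pi}+\frac\pi{8\sin^4\delta}\int_0^\infty dx\,x\,{\rm Re}\frac{su^4}D . \tag{19}
$$

The first term of Eq. (15) is therefore

$$
\Pi_1=\gamma Ez_1=\gamma k^2\Big(z_0-\frac{\cot\delta}2+z_2\Big). \tag{20}
$$

### 4.3. Impurity pairs

For $R\ll l$ we may put $\Gamma_c=2\pi\tau v_c\,\delta(k^2-p^2)$. Let $\hat{\mathbf R}=\mathbf R/R$, and write tensors in components parallel and perpendicular to $\mathbf R$. The required matrix elements are

$$
\begin{aligned}
\langle a|G_0|\mathbf R\rangle&=-\tfrac k4\hat R_ah_1,\\
\langle\mathbf R|\Gamma_c|0\rangle&=-\langle0|\Gamma_c|\mathbf R\rangle=\tfrac{2iz}k\hat R_cJ_1,\\
\langle a|\Gamma_c|\mathbf R\rangle&=\langle\mathbf R|\Gamma_c|a\rangle=2z\,{\rm diag}(J_1',\,J_1/x)_{ac}.
\end{aligned}
$$

In the presence of the second impurity,

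$$
X_c=\big(1+G_0|\mathbf R\rangle t\langle\mathbf R|\big)\,\Gamma_c\,\big(1+|\mathbf R\rangle t^*\langle\mathbf R|G_0^\dagger\big).
$$

Since $\langle\mathbf R|\Gamma_c|\mathbf R\rangle=0$, the part of $M_{cd}$ that survives in $U$ is $\Gamma_c|\mathbf R\rangle t^*\langle\mathbf R|\Gamma_d$. It follows that

$$
\kappa_a=-\tfrac k4\hat R_ah_1u,\qquad \langle0|X_c|0\rangle=\tfrac{2iz}k\hat R_cJ_1(u-u^*),\qquad U=4z^2s^*h_1u\,\frac{J_1^2}x,
$$

$$
\delta Z_\parallel=2z\Big[u_1J_1\frac{1-|u|^2}D+u^*J_1'\Big],\qquad \delta Z_\perp=2z\,u^*\frac{J_1}x . \tag{21}
$$

We insert these into $Q$ and use $uD^*-u^*(1-|u|^2)=u-u^*$. The result is

$$
\hat t^*\det\delta Z+\hat t\,U=16iz^2\frac{J_1}x\Big[\sin^2\delta\;h_1J_1\frac{u-u^*}{|D|^2}-J_1'\frac{s^*u^{*2}}{D^*}\Big].
$$

This decays as $x^{-3}$. Distances of order $l$ are therefore negligible, and no logarithm of $n$ arises. Integrating with $n\,d^2R$ gives the pair contribution to Eq. (15):

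$$
\Pi_2=-\frac{\pi\gamma k^2}{8\sin^4\delta}\int_0^\infty dx\Big[8\sin^2\delta\,J_1^2Y_1\frac{{\rm Im}\,u}{|D|^2}+4J_1J_1'\,{\rm Re}\frac{su^2}D\Big]. \tag{22}
$$

The part of Eq. (22) obtained by setting $D=1$ can be integrated in closed form. We use

$$
J_1J_1'=\frac x4(J_0^2-J_2^2),\qquad J_m^2=\frac1\pi\int_0^\pi d\phi\,\cos m\phi\;J_0\Big(2x\sin\frac\phi2\Big).
$$

The Fourier transform of $G_0^2$, evaluated with a Feynman parameter, is

$$
\int_0^\infty dx\,x\,J_0\Big(2x\sin\frac\phi2\Big)h_0^2=\frac{2\phi}{\pi^2\sin\phi}.
$$

Combining these formulas and then integrating by parts,

$$
\int_0^\infty J_1J_1'h_0^2\,dx=\int_0^\infty J_1^2h_0h_1\,dx=\frac1{\pi^3}\int_0^\pi\phi\sin\phi\,d\phi=\frac1{\pi^2}. \tag{23}
$$

Take the imaginary part of the second integral, and use $J_1Y_0-J_0Y_1=2/\pi x$ and $\int J_1^2dx/x=1/2$. This gives $\int J_1^2Y_1J_0\,dx=-1/2\pi$.

Take its real part, and use the known integral $\int J_0J_1^3dx=\int J_1^4dx/x=1/\pi^2$ [21]. This gives $\int J_1^2Y_1Y_0\,dx=0$.

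Since ${\rm Im}\,u=\sin^2\delta\,(J_0\cot\delta-Y_0)$, we arrive at

$$
\begin{aligned}
\Pi_2=\gamma k^2\Big\{&\frac{\cot\delta}2-\frac{1+2\cos2\delta}{2\pi}\\
&-\frac\pi{8\sin^4\delta}\int_0^\infty dx\Big[8\sin^2\delta\,J_1^2Y_1\,{\rm Im}\,u\,\big(|D|^{-2}-1\big)+4J_1J_1'\,{\rm Re}\frac{su^4}D\Big]\Big\}.
\end{aligned} \tag{24}
$$

### 4.4. Closed rings

For $N\ge3$ the integrals converge at short distances, so the asymptotic form of $\bar G$ suffices. We may also put $\hat t=t$ and drop the second term of $Z$, since both corrections add visits to the origin.

We use the real-space language of Ref. [15]. Let the ring $0,\mathbf R_1,\dots,\mathbf R_{N-1},0$ have links of lengths $r_i$ and directions $\mathbf e_1,\dots,\mathbf e_N$. Each link carries the weight

$$
P(r)=n|t|^2|\bar G(r)|^2=\frac{e^{-r/l}}{2\pi lr}.
$$

There is one impurity fewer than there are links, which leaves an overall factor $1/(n|t|^2)=\tau/2$. We write

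$$
[f]_N=l^2\int d^2R_1\cdots d^2R_{N-1}\,f\prod_{i=1}^NP(r_i).
$$

Read a polygon from left to right, and let $\mathbf d$ be the direction of a side. A retarded side carries momentum $-k\mathbf d$ and an advanced side carries $+k\mathbf d$. The states $\langle a|$ and $|b\rangle$ supply the momentum of the adjacent side, and $\Gamma_c=-ild_c(\bar G^R+\bar G^A)$.

Consider the connected part of $\epsilon_{ab}\epsilon_{cd}\langle a|X_c|0\rangle\langle b|X_d|0\rangle$, which is $2\det\delta Z$. Each link holds exactly two sides. Hence either both polygons wind around the ring, or both go out and return. There are three cases.

**(i)** Both polygons wind, and the first changes from retarded to advanced at impurity $j$, with $1\le j\le N-1$. The second must then run backward. The current vertex may precede or follow impurity $j$, which accordingly contributes $t^*$ or $t$. The two polygons give

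$$
(-ke_{1a})(-il)(t^*e_{jc}+te_{j+1,c})\qquad\text{and}\qquad(ke_{Nb})(il)(t^*e_{j+1,d}+te_{jd}).
$$

Their contraction, divided by the weight $|t|^2$ already counted in $P$, is

$$
2i\sin2\delta\;k^2l^2\,(\mathbf e_1\times\mathbf e_N)(\mathbf e_j\times\mathbf e_{j+1}).
$$

**(ii)** The polygons run out to impurity $j$ along opposite halves of the ring and return. They give

$$
(-ke_{1a})(-il)(t^*-t)e_{jc}\qquad\text{and}\qquad(ke_{Nb})(il)(t^*-t)e_{j+1,d}.
$$

The result is that of case (i), with $2i\sin2\delta$ replaced by $4\sin^2\delta$.

**(iii)** One polygon is entirely retarded and the other entirely advanced. The advanced one carries both its indices on a single link, either the first or the last. Then $a,b$ or $c,d$ lie on the same link, and the contraction vanishes.

In $U$, the polygon $\kappa_a$ is retarded, so $M_{cd}$ must be entirely advanced. The index $c$ lies on its first side, and $d,b$ lie on its last. The backward orientation puts $a,b$ on the same link and vanishes. The forward orientation gives $k^2l^2(\mathbf e_1\times\mathbf e_N)^2$.

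Define

$$
I_1=\sum_{N\ge3}\sum_{j=1}^{N-1}\big[(\mathbf e_1\times\mathbf e_N)(\mathbf e_j\times\mathbf e_{j+1})\big]_N,\qquad I_2=\sum_{N\ge3}\big[(\mathbf e_1\times\mathbf e_N)^2\big]_N .
$$

The rings then contribute $\tfrac12\tau k^2\big[t^*(i\sin2\delta+2\sin^2\delta)I_1+tI_2\big]$ to $Q$. Using $8n\tau\sin^2\delta=1$, their contribution to Eq. (15) is

$$
\Pi_3=-\gamma k^2\,(I_2+2\cos2\delta\;I_1). \tag{25}
$$

The sums are convolutions. With $S=(1+q^2l^2)^{1/2}$, the Fourier transforms are

$$
P\to\frac1S,\qquad e_aP\to-i\hat q_a\frac{S-1}{Sql},\qquad e_ae_bP\to{\rm diag}(P_\parallel,P_\perp)={\rm diag}\Big(\frac1{S(S+1)},\frac1{S+1}\Big). \tag{26}
$$

The measure is $l^2d^2q/(2\pi)^2=S\,dS/2\pi$. Dephasing moves the lower limit of $S$ from $1$ to $1+\tau/\tau_\varphi$, which matters only in logarithmic integrals.

Each half of the ring in $I_1$ is a chain of one or more links, with a direction vector on its first and last link. Summed over its length, such a chain has the transverse component $T_\perp=P_\perp$ and the longitudinal component

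$$
T_\parallel=P_\parallel-\frac{(S-1)^2}{S^2q^2l^2}\,\frac1{1-1/S}=0 .
$$

The vanishing of $T_\parallel$ expresses current conservation. We remove the term $N=2$ of the series, since pairs have been treated exactly, and find

$$
I_1=2\int_1^\infty\frac{S\,dS}{2\pi}\,(T_\parallel T_\perp-P_\parallel P_\perp)=-\frac1{2\pi}. \tag{27}
$$

In $I_2$ the first and last links each carry two direction vectors, and at least one further link lies between them. Hence

$$
I_2=2\int_{1+\tau/\tau_\varphi}^\infty\frac{S\,dS}{2\pi}\,\frac{P_\parallel P_\perp}{S-1}=\frac1{4\pi}\Big(\ln\frac{2\tau_\varphi}\tau-1\Big). \tag{28}
$$

### 4.5. Anomalous Hall conductivity

We now add Eqs. (20), (24) and (25). The terms in $\cot\delta$ cancel. The elementary constants in $\Pi/\gamma k^2$ combine to

$$
\frac1{4\pi}\big[\cos2\delta-(2+4\cos2\delta)+(1+4\cos2\delta)\big]=-\frac{\sin^2\delta}{2\pi}.
$$

Restoring $\hbar$, the Hall conductivity of one subband is

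$$
\boxed{\;\sigma_{xy}=\theta\sigma_0-\frac{e^2\theta}{4\pi^2\hbar}\Big[\ln\frac{2\tau_\varphi}\tau+2\sin^2\delta+\Phi(\delta)\Big]\;} \tag{29}
$$

up to terms that vanish as $n\to0$. Here

$$
\Phi(\delta)=\frac{\pi^2}{2\sin^4\delta}\int_0^\infty dx\Big[(4J_1J_1'-x)\,{\rm Re}\frac{su^4}{1-u^2}+8\sin^2\delta\;J_1^2Y_1\,{\rm Im}\,u\Big(\frac1{|1-u^2|^2}-1\Big)\Big], \tag{30}
$$

with $s=ie^{i\delta}\sin\delta$ and $u=sH_0^{(1)}(x)$. The conductivity of the ferromagnet is the sum of Eq. (29) over the two subbands, whose Hall angles $\theta$ have opposite signs.

The function $\Phi$ describes repeated scattering within a pair. Its denominator has no zeros for $x>0$, because ${\rm Re}(1/s\pm h_0)=-1\pm J_0<0$. The integrand vanishes at $x=0$. At large $x$ its slowest term oscillates as $e^{\pm4ix}/x$. The integral therefore converges for every phase shift.

### 4.6. Longitudinal conductivity

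The same method gives

$$
\sigma_{xx}=\frac{e^2}{2\pi}\,{\rm Re}\,{\rm Tr}\big[v_xG^Rv_x(G^A-G^R)\big].
$$

One factor $v_x$ may be replaced by $2p_x$. The difference matters only for $p\sim\Lambda$, where $G^A-G^R$ is negligible. The integration by parts used for Eq. (17) then gives

$$
\sigma_{xx}=\frac{e^2}\pi\big[\bar X+{\rm Re}\,G_0(0)\big],\qquad \bar X={\rm Tr}(p_xG^Rv_xG^A).
$$

The average of $\langle a|X_c|0\rangle$ is $\bar X\delta_{ac}$. The trace of Eq. (13) therefore yields

$$
\bar X=z-\frac C{8\sin^2\delta},\qquad C={\rm Im}\Big\langle\big(\hat t^*-\langle\hat t^*\rangle\big)\langle a|X_a|0\rangle+|\hat t|^2\kappa_a\langle0|X_a|0\rangle\Big\rangle . \tag{31}
$$

By Eqs. (3) and (19), $z+{\rm Re}\,G_0(0)=z_0+z_2$. The classification of Sec. 4.1 applies to $C$ as well.

For a pair, the matrix elements of Sec. 4.3 give $2zt^*B$ for the quantity averaged in $C$, where

$$
B=u_1J_1\frac{u^{*2}D+u^2-|u|^2}{|D|^2}+\frac{u^{*3}J_0}{D^*}. \tag{32}
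$$

At large $x$ the nonoscillating part of $B$ is $4\sin^4\delta/\pi^2x^2$. The resulting logarithm is cut off by the damping $e^{-2R/l}$ of the four propagators.

For rings, the first term of $C$ pairs a retarded polygon with an advanced one of either orientation. It gives $2ikl\,t^{*2}\,\mathbf e_1\cdot\mathbf e_N$. The two orientations in the second term give $ikl\,|t|^2(1-\mathbf e_1\cdot\mathbf e_N)$. The rings therefore change $\bar X$ by $-\tfrac12[I_3+(1-4\sin^2\delta)I_4]$. By Eq. (26),

$$
I_3=\sum_{N\ge3}[1]_N=\int\frac{dS}{2\pi S(S-1)}=\frac1{2\pi}\ln\frac{\tau_\varphi}\tau,
$$

$$
I_4=\sum_{N\ge3}[\mathbf e_1\cdot\mathbf e_N]_N=-\int\frac{dS}{2\pi S(S+1)}=-\frac{\ln2}{2\pi}.
$$

Collecting all terms,

$$
\sigma_{xx}=\sigma_0-\frac{e^2}{4\pi^2\hbar}\Big[\ln\frac{\tau_\varphi}{2\tau}+4\ln2\,\sin^2\delta-\cos2\delta+\Xi\Big], \tag{33}
$$

$$
\Xi=-\frac{\pi^2}{2\sin^4\delta}\int_0^\infty dx\,x\,e^{-2x/kl}\,{\rm Re}\Big[\frac{su^4}D+s^*B\Big]=2\sin^2\delta\,\ln kl+O(1). \tag{34}
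$$

### 4.7. Limiting cases and comparison of contributions

**Side jump.** The term $-\tfrac12\cot\delta$ in Eq. (20) contributes $-(e^2\theta/2\pi)\cot\delta$ to $\sigma_{xy}$. For weak scattering, $\delta\simeq-V_0/4$, this is the usual side-jump conductivity $\pm e^2g/2\pi$. At fixed Fermi momentum, the pair term (24) cancels it for every $\delta$.

The weak-scattering limit of this cancellation is known [7,9] and serves as a check. Near the band edge of the massive Dirac model, the noncrossing and X contributions of Ref. [7] depart from their band-edge values by $\mp(e^2/h)\,k^2/4m_D^2$, where $m_D$ is the Dirac mass. These are our two terms, with $g=k^2/4m_D^2$.

**Weak scattering.** For $\delta\to0$ the integrand of Eq. (30) is of order $\delta^5$, apart from an exponentially small region near $x=0$. Thus $\Phi=O(\delta)$, and the first surviving density-independent term is

$$
\sigma_{xy}-\theta\sigma_0\simeq-\frac{e^2\theta}{4\pi^2\hbar}\ln\frac{2\tau_\varphi}\tau . \tag{35}
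$$

The coefficient of $\ln\tau_\varphi$ is the known weak-localization correction to skew scattering [6,13,14]. Equation (35) also fixes the constant under the logarithm, for the dephasing model of Sec. 2. In the same limit the ring part of Eq. (33) reduces to the result $\ln(\tau_\varphi/2\tau)$ of Ref. [15].

**Unitary scattering.** To first order in $g$, the side-jump term of Ref. [5] is $\pm(e^2/2\pi)g/(1+w)$ with $w=(V_0/4)^2$. It vanishes for strong potentials. The complete term of this order is not suppressed in that way. At $\delta=\pi/2$ the bracket in Eq. (29) is

$$
\ln\frac{2\tau_\varphi}\tau+2+\Phi(\pi/2).
$$

At all scattering strengths, the density-independent term is set by $\theta e^2/h$.

**Hall angle.** Dividing Eq. (29) by Eq. (33) gives

$$
\frac{\sigma_{xy}}{\sigma_{xx}}=\theta\Big[1+\frac{\Xi-\Phi-1-2\ln2\,\cos2\delta}{\pi kl}\Big]
=\theta\Big[1+\frac{2\sin^2\delta\,\ln kl+O(1)}{\pi kl}\Big]. \tag{36}
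$$

The dephasing time drops out. The leading density dependence of the Hall angle is $n\ln(1/n)$, and it comes entirely from $\sigma_{xx}$. It is larger by a logarithm than any side-jump correction.

**Matching of pairs and rings.** Keeping $N=2$ in the Fourier series of Sec. 4.4 would add $1/2\pi$ to both $I_1$ and $I_2$. This would add $-\gamma k^2(1+2\cos2\delta)/2\pi$ to $\Pi$. Exactly this term appears in Eq. (24), where it was obtained from the Bessel integral (23). The two independent calculations thus agree on the contribution they have in common, including its dependence on $\delta$.

## 5. Conclusion

For strong impurities, the density-independent part of the anomalous Hall conductivity is not given by ladder diagrams, or by adding one pair of crossed lines to them. Momentum balance reduces it to local fluctuations at a single impurity, which come from one neighbouring impurity or from one closed ring. Their sum, Eq. (29), is complete through order $n^0$ for every strength of the potential. The side-jump term is cancelled, and the remainder scales with the skew-scattering Hall angle. Strong scatterers also give the Hall angle an $n\ln n$ correction.

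The calculation is restricted to identical point impurities, to first order in the spin-orbit coupling, and to noninteracting electrons. Higher orders in the coupling, or impurities of finite range, would bring in anisotropic ladders and more partial waves. These extensions remain open.
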